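# SMOOTH DECOUPLING FIELDS FOR FULLY COUPLED FORWARD–BACKWARD EQUATIONS

Claude

*Autonomous unpublished manuscript*

We consider Markovian forward–backward stochastic differential equations whose forward volatility depends on all unknowns, including the martingale integrand $Z$. The associated PDE is a degenerate quasilinear system coupled with an algebraic equation. We prove that it has a unique smooth solution with bounded spatial derivatives whenever the coefficients are smooth, the volatility is bounded at $Z=0$ and the stochastic equation is stable in $L^2$. The last condition holds, for instance, under the monotonicity conditions of Peng and Wu. The dimensions and the horizon are arbitrary, and the dependence on $Z$ may be large and nonlinear. The proof combines a *BMO* estimate for the gradient of the decoupling field with an averaging of difference quotients. We deduce $L^p$ stability for all $p$, and smoothness of the value function for convex control problems with controlled degenerate volatility.

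*AMS subject classifications.* 60H10, 35K65, 35K59, 93E20.

*Key words and phrases.* FBSDE, four step scheme, decoupling field, *BMO*-martingales, degenerate parabolic system, Bellman equation.

**0. Introduction.** Optimality conditions in stochastic control lead to forward–backward stochastic differential equations (FBSDEs) of the form

$$
(0.1)\qquad
\begin{aligned}
dX_s&=b(s,X_s,Y_s,Z_s)\,ds+\sigma(s,X_s,Y_s,Z_s)\,dW_s, & X_t&=x,\\
dY_s&=-f(s,X_s,Y_s,Z_s)\,ds+Z_s\,dW_s, & Y_T&=g(X_T),
\end{aligned}
$$

with $X$ in $\mathbb R^n$ and $Y$ in $\mathbb R^m$. When the volatility is controlled, $\sigma$ depends on $Z$. The four step scheme of Ma, Protter and Yong [13] looks for a *decoupling field* $u$ with $Y_s=u(s,X_s)$. If $\Sigma(s,X_s)$ denotes the resulting volatility, Itô's formula leads to

$$
(0.2)\qquad
\begin{aligned}
&\partial_tu+\tfrac12\Sigma\Sigma^{\rm tr}:D^2u+Du\,b(t,x,u,Du\,\Sigma)+f(t,x,u,Du\,\Sigma)=0,\\
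&\Sigma=\sigma(t,x,u,Du\,\Sigma),\qquad u(T,\cdot)=g.
\end{aligned}
$$

This system may be degenerate, and its leading coefficients depend on the gradient through an algebraic equation. If the data are smooth and (0.1) is well posed, does (0.2) have a classical solution? To our knowledge, this has remained open for a general dependence of $\sigma$ on $Z$, even for monotone equations. We answer it affirmatively for volatilities that are bounded at $Z=0$.

Earlier work goes in two directions. The first starts from the PDE, as in [13] and Delarue [3]. It needs uniform ellipticity and, for systems, a volatility that does not depend on $Z$. The second starts from the FBSDE. Hu and Peng [7], Yong [21] and Peng and Wu [17] solve (0.1) in $L^2$ under monotonicity conditions. Lipschitz decoupling fields are constructed in [14] and [6]. The function $u$ is identified as a viscosity solution by Pardoux and Tang [16] and, with $\sigma$ depending on $Z$, by Wu and Yu [19].

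The closest result we know is that of Wu, Xie and Yu [18], who obtain classical solutions in a monotone setting with the help of $L^4$ estimates. As far as we are aware, all available $L^p$ estimates with $p>2$ restrict the dependence of $\sigma$ on $Z$; see Yong [22] for this problem. Example 13 below shows that they do not follow from monotonicity alone. The recent treatment of mean-field decoupling fields and Bellman equations by Huang [8] uses an uncontrolled volatility.

Our starting point is an idea from Mania and Schweizer [15]. They show in their Proposition 7 that a bounded solution of a scalar quadratic backward equation has its martingale part in *BMO*, and they use this to control the linearized equation uniformly in a parameter. We apply the idea to $Du(s,X_s)$. This process is bounded, it solves a quadratic backward equation (the characteristic equation of [14]), and the linearization of that equation governs $D^2u$.

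There are two obstacles. The process is matrix-valued, so the exponential transformation of [15] is not available. Moreover, the linearized system requires a *BMO* norm that is small on short time intervals, as in [4]. Both obstacles disappear if $Du$ is uniformly continuous. This principle is familiar for nondegenerate quadratic systems from Bensoussan and Frehse [1] and Xing and Žitković [20], where continuity comes from ellipticity. The main new step here derives it from $L^2$ stability instead.

Section 1 states the assumptions and solves the algebraic equation. Section 2 contains the *BMO* estimate, the resulting bounds on derivatives and local existence. Section 3 proves the uniform continuity of $Du$. These are combined in Section 4 to give the main result, Theorem 11. Section 5 applies it to stochastic control.

**1. The setting and preliminary results.** Fix $T\in(0,\infty)$ and a $d$-dimensional Brownian motion $W$ with its augmented filtration. We write $\theta=(x,y,z)\in\mathbb R^n\times\mathbb R^m\times\mathbb R^{m\times d}$ and use Euclidean norms for all tensors. The symbol $D$ denotes differentiation in $x$. Our standing assumption is the following.

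(A) The functions $b,\sigma,f,g$ are $C^\infty$, and each partial derivative involving at least one of $x,y,z$ is bounded. For every $k\ge0$, the function $\partial_t^k\sigma(t,x,y,0)$ is bounded.

Thus $b,f,g$ may grow linearly in all variables, and $\sigma$ may grow linearly in $z$.

Let $\mathbb H_t$ be the space of adapted triples $\Theta=(X,Y,Z)$ on $[t,T]$ with

$$dX=a^1\,ds+a^2\,dW,\qquad dY=a^3\,ds+Z\,dW,$$

where $X_t,Y_t\in L^2$ and $a^1,a^2,a^3,Z$ are progressive and in $L^2(ds\otimes P)$. Put

$$\|\Theta\|^2:=E\Big[\sup_s|X_s|^2+\sup_s|Y_s|^2+\int_t^T|Z_s|^2ds\Big].$$

To treat the terminal condition together with the dynamics, we adjoin to $[t,T]$ a point $\dagger$ of mass one. We write $|\cdot|_q$ for the $L^q$ norm on $([t,T]\cup\{\dagger\})\times\Omega$. On $[t,T]$, set $\mathcal I\Theta:=(a^1,a^2,a^3)$ and $F:=(b,\sigma,-f)$. At $\dagger$, set $\Theta:=X_T$, $\mathcal I\Theta:=Y_T$ and $F:=g$. Then $|\Theta|_2\le C\|\Theta\|$, and (0.1) says that $X_t=x$ and that the *residual*

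$$\mathcal R\Theta:=\mathcal I\Theta-F(\Theta)$$

vanishes. Our stability assumption is the usual a priori estimate of the $L^2$ theory.

(S) There is $K\ge1$ such that for all $t\in[0,T]$ and $\Theta,\Theta'\in\mathbb H_t$,

$$\|\Theta-\Theta'\|\le K\big(\|X_t-X_t'\|_{L^2}+|\mathcal R\Theta-\mathcal R\Theta'|_2\big).$$

Solvability is not part of (S). We recall the standard argument showing that monotonicity implies (S). A hat denotes the difference of a quantity at two points $\theta,\theta'$.

PROPOSITION 1. *Suppose there are $G\in\mathbb R^{m\times n}$ and $c>0$ such that, for all times and all $\theta,\theta'$,*

$$q:=\langle G\hat x,\hat f\rangle-\langle G\hat b,\hat y\rangle-\langle G\hat\sigma,\hat z\rangle\ge0,\qquad q_T:=\langle G\hat x,\hat g\rangle\ge0.$$

*Suppose also that one of the following holds for all times and all $\theta,\theta'$:*

(M1) $|\hat b|^2+|\hat\sigma|^2\le c(|\hat x|^2+q)$;

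(M2) $|\hat f|^2\le c(|\hat y|^2+|\hat z|^2+q)$ *and* $|\hat g|^2\le c\,q_T$.

*Then* (S) *holds.*

PROOF. Let $\varrho$ be the bracket on the right of (S). Itô's formula for $\langle G\hat X,\hat Y\rangle$ gives

$$Q:=E\Big[q_T+\int_t^Tq\,ds\Big]\le C\varrho\|\hat\Theta\|.$$

Under (M1), Gronwall's lemma in the forward equation yields $E\sup|\hat X|^2\le C(Q+\varrho^2)$. The standard estimate for Lipschitz backward equations then gives the same bound for $(\hat Y,\hat Z)$. Under (M2), we use the two estimates in the opposite order. In both cases $\|\hat\Theta\|^2\le C(\varrho\|\hat\Theta\|+\varrho^2)$, which implies (S). □

REMARK. The conditions of [7] and [17] give either $q\ge c'(|\hat y|^2+|\hat z|^2)$ and $q_T\ge0$, or $q\wedge q_T\ge c'|\hat x|^2$, with $c'>0$. Since the coefficients are Lipschitz, these imply (M1) and (M2), respectively.

We next consider the algebraic equation. For $\kappa\ge1$, let $\mathcal P_\kappa$ be the closed set of all $(t,p)\in[0,T]\times\mathbb R^{m\times n}$ with $|p|\le\kappa$ and

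$$|S|\le\kappa\,\big|S-\sigma_z(t,\theta)[pS]\big|\qquad\text{for all }\theta\text{ and all }S\in\mathbb R^{n\times d}.$$

LEMMA 2. (1) *There is $\eta_\kappa>0$ such that every $(t,p)$ within distance $\eta_\kappa$ of $\mathcal P_\kappa$ belongs to $\mathcal P_{2\kappa}$.*

(2) *For $(t,p)\in\mathcal P_\kappa$, the equation $S=\sigma(t,x,y,pS)$ has a unique solution $\mathsf S(t,x,y,p)$. The function $\mathsf S$ is smooth, and it is bounded together with all its derivatives for $(t,p)\in\mathcal P_\kappa$. Its derivative in $p$ in the direction $p'$ is*

$$(1.1)\qquad \mathsf S_p[p']=\big(I-\sigma_z[p\,\cdot\,]\big)^{-1}\sigma_z[p'\mathsf S].$$

PROOF. Part (1) holds because $\sigma_z$ and $\partial_t\sigma_z$ are bounded. For (2), the derivative of $S\mapsto S-\sigma(t,x,y,pS)$ has everywhere an inverse of norm at most $\kappa$. By Hadamard's global inversion theorem, this map is a diffeomorphism with a $\kappa$-Lipschitz inverse. Hence $\mathsf S$ exists, is unique and satisfies $|\mathsf S|\le\kappa|\sigma(t,x,y,0)|$. The other assertions follow from (1), (A) and implicit differentiation. □

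The important feature of (1.1) is that $p'$ enters only through $p'\mathsf S$. This is what will compensate for the lack of ellipticity.

**2. A *BMO* estimate and bounds on derivatives.** The results of this section do not use (S). To construct solutions, we need a regularized equation. Fix $\chi\in C_c^\infty(\mathbb R^{n+m})$ equal to 1 near 0, and let $\varepsilon\in[0,1]$. For a function $u$ with $(t,Du(t,x))\in\mathcal P_\kappa$, define

$$
\Sigma:=\mathsf S(t,x,u,Du),\qquad \zeta:=Du\,\Sigma,\qquad (\beta,\gamma):=\chi(\varepsilon x,\varepsilon u)\,(b,f)(t,x,u,\zeta)
$$

and

$$
\mathcal Lw:=\partial_tw+\tfrac12(\Sigma\Sigma^{\rm tr}+\varepsilon^2I):D^2w+Dw\,\beta,\qquad \nabla w:=(Dw\,\Sigma,\ \varepsilon Dw).
$$

We call $u$ a *$\kappa$-regular solution* on $[t_0,t_1]$ if $u$ is smooth, each $D^ku$ with $k\ge1$ is bounded, $(t,Du)\in\mathcal P_\kappa$ everywhere, and

$$(2.1)\qquad \mathcal Lu+\gamma=0.$$

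For $\varepsilon=0$, this is the system in (0.2). We fix such a solution until Proposition 7. Unless stated otherwise, constants depend only on $\kappa$, $T$ and the coefficients. In particular, they do not depend on $u,\varepsilon,t_0,t_1$.

Let $X=X^{t,x}$ solve $dX=\beta\,ds+\Sigma\,dW+\varepsilon\,dW'$ with $X_t=x$, where $W'$ is an independent Brownian motion. The coefficients are Lipschitz in $x$, so $X$ is a strong Markov process, and

$$dw(s,X_s)=\mathcal Lw\,ds+\nabla w\,d(W,W').$$

Let $\bar X=\bar X^{t,x}$ solve the ordinary differential equation obtained by dropping the noise and replacing $\zeta$ by 0 in $\beta$. Its vector field is $C$-Lipschitz and differs from $\beta$ by at most $C$. Since $|\Sigma|\le C$, Gronwall's lemma gives

$$(2.2)\qquad E\sup_{t\le r\le s}|X_r-\bar X_r|^4\le C(s-t)^2,\qquad |\bar X_s^{t,x}-\bar X_s^{t,x'}|\le C|x-x'|.$$

Finally, put $\Gamma:=\nabla Du$ and, for a function $\psi\ge0$,

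$$[\psi]_\delta:=\sup_{t,x}E\int_t^{(t+\delta)\wedge t_1}\psi(s,X_s^{t,x})\,ds.$$

By the Markov property, $[|\Gamma|^2]_\delta$ bounds the squared *BMO* norm of the martingale part of $Du(s,X_s)$ on intervals of length $\delta$.

LEMMA 3. *There are constants $C_0,C_1$ such that*

$$(2.3)\qquad |\mathcal LDu|\le C_0(1+|\Gamma|^2)$$

*and such that $v=D^2u$ satisfies*

$$(2.4)\qquad 2|v||\mathcal Lv|\le\tfrac12|\nabla v|^2+\psi\,(1+|v|^2)$$

*with $\psi=C_1(1+|\Gamma|^2)$. For $k\ge3$, the function $v=D^ku$ satisfies* (2.4) *with $\psi=C_k(1+|\nabla D^{k-1}u|)$, where $C_k$ also depends on bounds for $D^2u,\dots,D^{k-1}u$.*

PROOF. Each $\phi\in\{\Sigma,\beta,\gamma\}$ has the form $\tilde\phi(t,x,u,Du)$. All derivatives of $\tilde\phi$ in $(x,y,p)$ of order at least one are bounded, uniformly in $\varepsilon$. Here we use that $\zeta$ is bounded and that $\varepsilon b,\varepsilon f$ are bounded on the support of the cutoff. By (1.1),

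$$\tilde\phi_p[p']=\Lambda[p'\mathsf S],$$

where the linear map $\Lambda(t,x,y,p)$ is bounded together with its derivatives in $(x,y,p)$. Differentiating this once more gives

$$|\tilde\phi_{pp}[p',p'']|\le C\big(|p'\mathsf S||p''|+|p'||p''\mathsf S|\big).$$

The chain rule therefore yields

$$(2.5)\qquad |D\phi|\le C(1+|\Gamma|),\qquad |D^2\phi|\le C\big(|\nabla D^2u|+(1+|\Gamma|)(1+|D^2u|)\big).$$

Differentiating (2.1) $k$ times and using the Leibniz rule, we get

$$
(2.6)\qquad
\begin{aligned}
|\mathcal LD^ku|\le C\Big(&|D^k\gamma|+\sum_{i=1}^k|D^i\beta||D^{k-i+1}u|+\sum_{i=1}^k|D^i\Sigma||\nabla D^{k-i+1}u|\\
&+\sum_{1\le j\le i,\ i+j\le k}|D^i\Sigma||D^j\Sigma||D^{k-i-j+2}u|\Big).
\end{aligned}
$$

The second sum collects the terms in which one factor $\Sigma$ is not differentiated. For $k=1$, (2.5) and (2.6) give (2.3). For $k=2$, they give

$$|\mathcal Lv|\le C(1+|\Gamma|)|\nabla v|+C(1+|\Gamma|^2)(1+|v|),$$

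and (2.4) follows from Young's inequality.

Now let $k\ge3$ and $v=D^ku$, with the lower derivatives bounded. The chain rule gives

$$
|D^i\phi|\le C\ \ (1\le i\le k-2),\qquad |D^{k-1}\phi|\le C(1+|v|),\qquad |D^k\phi|\le C(1+|v|+|\nabla v|).
$$

For the last bound, note that $D^{k+1}u$ occurs only in $\tilde\phi_p[D^kDu]$, which is bounded by $C|\nabla v|$. No other term contains $D^ku$ twice, because $2(k-1)>k$.

Consider the three sums in (2.6). In the first, the last factor is bounded unless $i=1$. In the second, $i=1$ contributes $C|\nabla v|$, $i=2$ contributes $C(1+|v|)|\nabla D^{k-1}u|$, and the last factor is bounded for $i\ge3$. In the third, $j\le k-2$, and the last factor is bounded unless $i=j=1$. Hence

$$|\mathcal Lv|\le C|\nabla v|+C(1+|\nabla D^{k-1}u|)(1+|v|),$$

and Young's inequality gives (2.4). □

The next lemma is a version of Khas'minskii's classical argument.

LEMMA 4. *Let $v=D^ku$ satisfy* (2.4) *for some $\psi$ with $[\psi]_\delta\le\frac12$. Put $N:=\lceil(t_1-t_0)/\delta\rceil$ and $M:=2^N\sup_x(1+|v(t_1,x)|^2)$. Then*

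$$1+|v|^2\le M,\qquad [|\nabla v|^2]_T\le(N+2)M.$$

PROOF. The bounded function $w:=1+|v|^2$ satisfies $\mathcal Lw\ge\frac12|\nabla v|^2-\psi w$. So for $t\le t'$,

$$w(t,x)+\tfrac12E\int_t^{t'}|\nabla v|^2ds\le Ew(t',X_{t'})+E\int_t^{t'}\psi w\,ds.$$

Taking the supremum over $x$ and $t\in[t'-\delta,t']$ shows that $w\le2\sup_xw(t',x)$ on this strip. Iteration gives the first bound. The second follows by taking $t'=t_1$, since $[\psi]_T\le N/2$. □

We now come to the matrix analogue of Proposition 7 in [15]. Write $\Pi_s^{t,x}:=Du(s,X_s^{t,x})$.

PROPOSITION 5. *There is $\eta=\eta(\kappa)>0$ with the following property. Suppose that for some $\delta>0$ and all $(t,x)$,*

$$(2.7)\qquad P\Big[\sup_{t\le s\le(t+\delta)\wedge t_1}|\Pi_s^{t,x}-\Pi_t^{t,x}|\ge\eta\Big]\le\tfrac12.$$

*Then $|D^2u|$ is bounded by a constant which depends on $u$ only through $\kappa$, $\delta$ and $\sup_x|D^2u(t_1,x)|$.*

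PROOF. Choose $\eta$ with $4C_0\eta\le1$ and $16C_1\eta^2\le1$. Since (2.7) persists when $\delta$ is decreased, we may assume that $12C_1\delta\le1$. Let $\tau$ be the first time at which $|\Pi_s-\Pi_t|=\eta$, capped at $t':=(t+\delta)\wedge t_1$. By (2.3), the drift of $|\Pi_s-\Pi_t|^2$ before $\tau$ is at least

$$|\Gamma|^2-2\eta C_0(1+|\Gamma|^2)\ge\tfrac12|\Gamma|^2-\tfrac12.$$

Hence $E\int_t^\tau|\Gamma|^2ds\le2\eta^2+\delta$. By (2.7), $P[\tau<t']\le\frac12$, so the strong Markov property at $\tau$ gives

$$[|\Gamma|^2]_\delta\le2\eta^2+\delta+\tfrac12[|\Gamma|^2]_\delta.$$

The left-hand side is finite because $u$ is regular. We obtain the *BMO* estimate

$$[|\Gamma|^2]_\delta\le4\eta^2+2\delta.$$

Thus $[C_1(1+|\Gamma|^2)]_\delta\le C_1(4\eta^2+3\delta)\le\frac12$, and Lemmas 3 and 4 apply to $v=D^2u$. □

PROPOSITION 6. *For each $k\ge3$, $|D^ku|$ is bounded by a constant which depends on $u$ only through $\kappa$, $\sup|D^2u|$ and $\sup_x|D^iu(t_1,x)|$ for $i\le k$.*

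PROOF. We bound $\sup|D^ku|$ and $[|\nabla D^ku|^2]_T$ together by induction. For $k=2$, the function $\psi$ in Lemma 3 is bounded, and Lemma 4 applies. For $k\ge3$, the Cauchy–Schwarz inequality gives

$$[1+|\nabla D^{k-1}u|]_\delta\le\delta+\big(\delta\,[|\nabla D^{k-1}u|^2]_T\big)^{1/2}.$$

By the induction hypothesis, this is small for small $\delta$, so Lemmas 3 and 4 apply again. □

PROPOSITION 7. *Let $t_1\in(0,T]$, and let $h:\mathbb R^n\to\mathbb R^m$ be smooth with bounded derivatives of all orders $k\ge1$. Suppose that $(t_1,Dh)\in\mathcal P_\kappa$ and $|D^2h|\le M$. Then for some $\delta>0$ depending on $(t_1,h)$ only through $\kappa$ and $M$, equation* (2.1) *with $\varepsilon=0$ has a $2\kappa$-regular solution on $[(t_1-\delta)^+,t_1]$ with $u(t_1,\cdot)=h$.*

PROOF. (1) Let $\varepsilon>0$. The equation for $u-h$ is uniformly parabolic. Its coefficients are bounded, with all their derivatives, as long as $(t,Du)$ stays in a set $\mathcal P_{\kappa'}$. Freezing them gives $m$ scalar linear equations. Schauder theory ([11], Chapters 8 and 9) and the contraction principle thus give a solution on a short interval, with $u-h$ and all its derivatives bounded. If we restart at a time where $(t,Du)\in\mathcal P_{2\kappa}$, the length of the new interval depends only on $\varepsilon$, $\kappa$ and bounds for $D^2u$ and $D^3u$ at that time.

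(2) Consider an interval $[t',t_1]$ of length at most $\delta$ on which this solution exists and

$$(2.8)\qquad \operatorname{dist}\big((t,Du),\mathcal P_\kappa\big)\le\eta_\kappa,\qquad 1+|D^2u|^2\le3(1+M^2).$$

There $u$ is $2\kappa$-regular and $|\Gamma|\le C$, where constants may now depend on $M$. For small $\delta$, Lemma 4 with $N=1$ gives $1+|D^2u|^2\le2(1+M^2)$. By (2.3) and (2.2),

$$|Du(t,x)-Dh(\bar X_{t_1})|\le C\delta+E|Dh(X_{t_1})-Dh(\bar X_{t_1})|\le C\sqrt\delta.$$

So the distance in (2.8) is at most $\eta_\kappa/2$ for small $\delta$. Thus, for a $\delta$ independent of $\varepsilon$, both bounds in (2.8) improve strictly. Proposition 6 bounds all higher derivatives independently of $\varepsilon$ and $t'$. By (1) and continuity, the solution extends to $[(t_1-\delta)^+,t_1]$ and satisfies (2.8) there.

(3) The equation gives $|\partial_tu|\le C(1+|x|+|u|)$. Hence $u$ and all $\partial_tD^ku$ are locally bounded, uniformly in $\varepsilon$. Along a sequence $\varepsilon\searrow0$, the solutions converge locally uniformly with all spatial derivatives. The limit solves (2.1) for $\varepsilon=0$, and the equation shows that it is smooth in $t$ as well. □

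**3. Stability and the continuity of the gradient.** From now on, we assume (S) and take $\varepsilon=0$. In this section, $u$ is a regular solution on $[t_0,T]$ with $u(T,\cdot)=g$. By Itô's formula,

$$\Theta^{t,x}_s:=\big(X_s^{t,x},\,u(s,X_s^{t,x}),\,\zeta(s,X_s^{t,x})\big)$$

is a solution of (0.1) in $\mathbb H_t$. Our aim is to verify (2.7) with a $\delta$ that depends neither on $u$ nor on $t_0$.

For $\Theta,\Phi\in\mathbb H_t$, put $\mathcal A^\Theta\Phi:=\mathcal I\Phi-F'(\Theta)\Phi$, where $F'$ is the derivative in $\theta$. Apply (S) to $\Theta+r\Phi$ and $\Theta$, divide by $r$ and let $r\searrow0$. By dominated convergence,

$$(3.1)\qquad \|\Phi\|\le K\big(\|X^\Phi_t\|_{L^2}+|\mathcal A^\Theta\Phi|_2\big),$$

where $X^\Phi$ is the first component of $\Phi$.

Since $u,\zeta,\beta,\Sigma$ have bounded spatial derivatives, $\Theta^{t,x}$ is differentiable in $x$. Its derivative $\dot\Theta^{t,x}=(\dot X,\dot Y,\dot Z)$ in the direction of a unit vector $e$ satisfies

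$$\mathcal A^{\Theta^{t,x}}\dot\Theta^{t,x}=0,\qquad \dot X_t=e,\qquad \dot Y_s=Du(s,X_s)\dot X_s.$$

Thus (3.1) and (S) give

$$(3.2)\qquad \|\dot\Theta^{t,x}\|\le K,\qquad \|\Theta^{t,x}-\Theta^{t,x'}\|\le K|x-x'|.$$

In particular, $|Du|\le\kappa_0:=\sqrt n\,K$. We first show that stability also keeps the algebraic equation nondegenerate.

LEMMA 8. *We have $(T,Dg(x))\in\mathcal P_{\kappa_0}$ for all $x$. Moreover, every regular solution as above is $\kappa_0$-regular.*

PROOF. The following argument covers the first assertion if we take $t=T$ and $\Theta^{T,x}=(x,g(x))$. As $\mathcal P_{\kappa_0}$ is closed, we may assume $t>0$. Fix $x$, put $p:=Du(t,x)$, and choose $\theta=(x',y',z')$, $S\in\mathbb R^{n\times d}$ and $0<\delta<t\wedge1$. Write $w_s:=W_s-W_{t-\delta}$.

Define $\Theta\in\mathbb H_{t-\delta}$ as follows. On $[t-\delta,t-\delta^2]$, let $\Theta_s=(x',y'+z'w_s,z')$. On $[t-\delta^2,t]$, let $Z=0$ and move $(X,Y)$ linearly to $(x,u(t,x))$. After $t$, let $\Theta=\Theta^{t,x}$. Then

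$$E\int_{t-\delta}^t|F'(s,\Theta_s)-F'(t,\theta)|^2ds=O(\delta^2).$$

Next put $b_0:=b_z(t,\theta)[pS]$ and $f_0:=f_z(t,\theta)[pS]$. On $[t-\delta,t]$, define $\Phi$ by

$$X^\Phi_s=(s-t+\delta)b_0+Sw_s,\qquad Y^\Phi_s=\delta pb_0+(t-s)f_0+pSw_s,\qquad Z^\Phi_s=pS.$$

Since $Y_t^\Phi=pX_t^\Phi$, we can continue $\Phi$ after $t$ as $(D\Theta^{t,x})X_t^\Phi$. Then $\mathcal A^\Theta\Phi$ vanishes after $t$ and at $\dagger$. Before $t$, we have $E[|X_s^\Phi|^2+|Y_s^\Phi|^2]=O(\delta)$. By the choice of $b_0$ and $f_0$, it follows that

$$|\mathcal A^\Theta\Phi|_2=\sqrt\delta\,\big|S-\sigma_z(t,\theta)[pS]\big|+O(\delta).$$

On the other hand, $X^\Phi_{t-\delta}=0$ and $\|\Phi\|\ge\|X_t^\Phi\|_{L^2}\ge\sqrt\delta\,|S|$. Insert this in (3.1), divide by $\sqrt\delta$ and let $\delta\searrow0$. □

In view of Lemma 8, all constants below depend only on $K$, $T$ and the coefficients.

The next result is the central step. A single difference quotient of $\Theta^{t,x}$ need not approximately solve the linearized equation, because $L^2$ bounds do not prevent its $Z$-component from concentrating. However, the errors at widely separated step sizes are almost orthogonal. We therefore average them, as in the Banach–Saks theorem.

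PROPOSITION 9. *There is a bounded increasing function $\omega$ with $\omega(0+)=0$, independent of $u$ and $t_0$, such that*

$$|Du(t,x)-Du(t,x')|\le\omega(|x-x'|)\qquad\text{for all }t,x,x'.$$

PROOF. Fix $t$, $x$ and a unit vector $e$. Write $\Theta^x:=\Theta^{t,x}$ and $\mathcal A^x:=\mathcal A^{\Theta^x}$. By (2.2), and because $Du$ and $\zeta$ are bounded by $C$,

$$(3.3)\qquad |\Theta^{x'}-\Theta^x|_4\le C\qquad\text{for }|x'-x|\le1.$$

(1) For $k\ge1$, let $r_k:=2^{-4^k}$ and

$$U_k:=\frac{\Theta^{x+r_ke}-\Theta^x}{r_k},\qquad E_k:=\mathcal A^xU_k=\frac{F(\Theta^x+r_kU_k)-F(\Theta^x)}{r_k}-F'(\Theta^x)U_k.$$

By (3.2) and (3.3), $|U_k|_2\le C$ and $|U_k|_4\le C/r_k$. As $F'$ is bounded and Lipschitz, we have pointwise

$$|E_k|\le C\min\big(|U_k|,\,r_k|U_k|^2\big)\le Cr_k^{1/2}|U_k|^{3/2}.$$

Consequently,

$$|E_k|_2\le C,\qquad |E_k|_4\le C/r_k,\qquad |E_k|_{4/3}\le Cr_k^{1/2}.$$

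For $j<k$, we have $r_j\ge r_k^{1/4}$. Hölder's inequality therefore bounds the scalar product in $L^2$ by

$$|\langle E_j,E_k\rangle|\le|E_j|_4|E_k|_{4/3}\le Cr_k^{1/4}.$$

Since $\sum_kk\,r_k^{1/4}<\infty$, we get $|E_1+\dots+E_N|_2^2\le CN$. So the average $\bar U:=N^{-1}(U_1+\dots+U_N)$ satisfies

$$(3.4)\qquad X_t^{\bar U}=e,\qquad |\mathcal A^x\bar U|_2\le CN^{-1/2},\qquad |\bar U|_4\le C/r_N.$$

(2) For any $x'$, we have $|F'(\Theta^{x'})-F'(\Theta^x)|\le C|\Theta^{x'}-\Theta^x|^{1/2}$ pointwise. By (3.2), the $L^4$ norm of this difference is at most $C|x'-x|^{1/2}$. Together with (3.4) and Hölder's inequality, this gives

$$|\mathcal A^{x'}\bar U|_2\le C\big(N^{-1/2}+|x'-x|^{1/2}/r_N\big).$$

Now apply (3.1) with $\Theta=\Theta^{x'}$ and $\Phi=\dot\Theta^{t,x'}-\bar U$, whose first component starts at 0. Looking at the second component at time $t$, we find

$$|Du(t,x')e-Y_t^{\bar U}|\le C\big(N^{-1/2}+|x'-x|^{1/2}/r_N\big).$$

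This also holds for $x'=x$, with the same $\bar U$. Subtracting the two estimates proves the claim with

$$\omega(r):=C\min\Big(1,\ \inf_N\big(N^{-1/2}+r^{1/2}/r_N\big)\Big).\qquad\square$$

PROPOSITION 10. *For every $\eta>0$, there is $\delta>0$, independent of $u$ and $t_0$, such that* (2.7) *holds with $t_1=T$.*

PROOF. Fix $t\le s$ and $x$, and put $\bar p:=Du(s,\bar X_s)$. The drifts of $\dot X$ and $\dot Y$ are bounded by $C|\dot\Theta|$. Hence (3.2) gives

$$|E\dot X_s-e|+|E\dot Y_s-Du(t,x)e|\le C\sqrt{s-t}.$$

Since $\dot Y_s=Du(s,X_s)\dot X_s$, Proposition 9 and (3.2) also give

$$|E\dot Y_s-\bar p\,E\dot X_s|\le K\,\big\|\omega(|X_s-\bar X_s|)\big\|_{L^2}.$$

By (2.2), it follows that $|Du(t,x)-\bar p|\le\omega_1(s-t)$ for an increasing function $\omega_1$ with $\omega_1(0+)=0$, independent of $u,t_0,t,x$. Therefore

$$|\Pi_s-\Pi_t|\le\omega(|X_s-\bar X_s|)+\omega_1(s-t).$$

The assertion now follows from (2.2) and Markov's inequality. □

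**4. Smoothness of the decoupling field.** We can now combine the two preceding sections.

THEOREM 11. *Assume* (A) *and* (S). *Then* (0.2) *has exactly one solution $(u,\Sigma)$ in $C^\infty([0,T]\times\mathbb R^n)$ for which $\Sigma$ and all $D^k\Sigma$, $D^ku$ with $k\ge1$ are bounded. For every $(t,x)$, the FBSDE* (0.1) *has exactly one solution in $\mathbb H_t$, and*

$$Y_s=u(s,X_s),\qquad Z_s=Du(s,X_s)\,\Sigma(s,X_s).$$

*In particular, this holds under* (A) *and the monotonicity conditions of Proposition 1.*

PROOF. By Lemma 8 and Proposition 7, there is a regular solution with terminal value $g$ on some interval $[t_0,T]$ with $t_0<T$.

Consider any such solution. It is $\kappa_0$-regular by Lemma 8. By Propositions 10 and 5, it satisfies $|D^2u|\le M$ with $M$ independent of $u$ and $t_0$. If $t_0>0$, Proposition 7 with $h=u(t_0,\cdot)$ extends it to $[(t_0-\delta)^+,T]$, where $\delta$ does not depend on $t_0$. The extension is smooth across $t_0$, because the equation determines the time derivatives from the spatial ones. So it is again regular, and finitely many steps reach time 0. The bounds on $\Sigma$ follow from Lemma 2.

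The triple $\Theta^{t,x}$ solves (0.1), and (S) shows that no other element of $\mathbb H_t$ does. Any solution of (0.2) with the stated bounds produces a solution of (0.1) by Itô's formula. This identifies $u$, and Lemma 2 then identifies $\Sigma$. □

COROLLARY 12. *Assume* (A) *and* (S). *Then $Z^{t,x}$ is continuous and uniformly bounded, and $x\mapsto X_s^{t,x}$ is a flow of $C^\infty$ diffeomorphisms. For every $p\ge2$,*

$$E\sup_s|\Theta_s^{t,x}-\Theta_s^{t,x'}|^p\le C_p|x-x'|^p,\qquad E|Z_s^{t,x}-Z_r^{t,x}|^p\le C_p(1+|x|^p)|s-r|^{p/2}.$$

PROOF. The process $X^{t,x}$ solves an SDE whose coefficients have bounded spatial derivatives of all orders, so the standard results on stochastic flows [12] apply. The functions $u$ and $\zeta$ are Lipschitz in $x$, $\zeta$ is bounded, and the equation gives $|\partial_t\zeta|\le C(1+|x|)$. □

The Markovian structure cannot be dropped from Corollary 12. We show this with a time-changed exit time, a device also used in [5].

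EXAMPLE 13. Take $n=m=1$, $d=2$, $b=f=0$ and $\sigma(z)=(-z^1,0)$. Let $Y_T=\Xi X_T$ with a bounded random variable $\Xi\ge0$. Then (M1) holds with $G=1$, and the proof of Proposition 1 gives (S).

Put $\tilde W_s:=\int_0^s(T-r)^{-1/2}dW_r$, whose components have quadratic variation $A_s:=\log(T/(T-s))$. Fix $a>0$. Let $\tau<T$ be the first time at which $\ell:=a+\tilde W^1+\tilde W^2$ leaves $(0,2a)$, and stop all processes at $\tau$. With $\mathcal E$ denoting the stochastic exponential, define

$$\Xi:=e^{\ell_\tau}-1,\qquad X:=\mathcal E(-\tilde W^1),\qquad Y:=(e^\ell-1)X.$$

Then $X+Y=e^a\mathcal E(\tilde W^2)$, so these processes solve the FBSDE with $X_0=1$. The solution is in $\mathbb H_0$, because $X^2\le e^\ell X^2=e^a\mathcal E(\tilde W^2-\tilde W^1)$. Since $\tilde W^1-\tilde W^2$ is independent of $\ell$,

$$EX_T^p\ge e^{-pa/2}\,E\exp\big(p(p-2)A_\tau/4\big).$$

Now $2A_\tau$ has the law of the exit time of a standard Brownian motion from $(-a,a)$. So the right-hand side is infinite when $p(p-2)\ge\pi^2/a^2$. Hence, for every $p>2$, the $L^p$ estimate fails for a suitable $a$.

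REMARKS. (1) Some condition like (S) is necessary. For $\sigma=f=0$ and $b=y$, (0.2) is the inviscid Burgers equation, whose solutions can develop shocks.

(2) The boundedness of $\sigma(t,x,y,0)$ enters through Lemma 2, and hence through (2.2) and (3.3). Volatilities that grow linearly in $x$ or $y$ are not covered by Theorem 11.

**5. Convex control with controlled volatility.** We apply Theorem 11 to a convex control problem of the kind introduced by Bismut [2]. Controls $a=(\alpha,\nu)$ are progressive, square-integrable and take values in $\mathbb R^k\times\mathbb R^l$. The state and the value function are

$$
dX_s=(AX_s+B\alpha_s)\,ds+(\sigma_0+R\nu_s)\,dW_s,\qquad
V(t,x):=\inf_aE\Big[\int_t^TL(X_s,a_s)\,ds+\Psi(X_T)\Big].
$$

Here $A,B,\sigma_0$ are arbitrary matrices and $R:\mathbb R^l\to\mathbb R^{n\times d}$ is linear. The Bellman equation is

$$
(5.1)\qquad \partial_tV+\inf_{\alpha,\nu}\Big\{\tfrac12(\sigma_0+R\nu)(\sigma_0+R\nu)^{\rm tr}:D^2V+(Ax+B\alpha)\cdot DV+L(x,\alpha,\nu)\Big\}=0,
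$$

with $V(T,\cdot)=\Psi$. It is fully nonlinear and may be degenerate, so the Evans–Krylov theory [10] does not apply. The general theory of degenerate Bellman equations [9] gives at best bounded second derivatives.

THEOREM 14. *Let $L$ and $\Psi$ be smooth and convex, with bounded derivatives of all orders $k\ge2$. Suppose that $L-c|a|^2$ is convex for some $c>0$ and that $L_\nu(x,\alpha,0)$ is bounded. Then $V$ belongs to $C^\infty([0,T]\times\mathbb R^n)$, solves* (5.1) *and has bounded spatial derivatives of all orders $k\ge2$. The optimal control is unique and is given by a smooth feedback which is Lipschitz in $x$.*

PROOF. (1) Let $\mathsf a(x,y,z)=(\alpha,\nu)$ be the unique solution of

$$(5.2)\qquad L_\alpha(x,a)=-B^{\rm tr}y,\qquad L_\nu(x,a)=-R^{\rm tr}z.$$

By uniform convexity, $\mathsf a$ is smooth with bounded derivatives. For $z=0$, we have $2c|\nu|\le|L_\nu(x,\alpha,0)|\le C$. So (A) holds for

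$$b:=Ax+B\alpha,\qquad \sigma:=\sigma_0+R\nu,\qquad f:=A^{\rm tr}y+L_x(x,\mathsf a),\qquad g:=D\Psi.$$

With $G=I$, (5.2) gives

$$q=\langle\widehat{L_x},\hat x\rangle+\langle\widehat{L_a},\hat a\rangle\ge2c|\hat a|^2,$$

and $q_T\ge0$ by the convexity of $\Psi$. Thus (M1) holds and Theorem 11 applies. Put $a^*(t,x):=\mathsf a(x,u,Du\,\Sigma)$.

(2) Let $X$ be the state under the feedback $a^*$, started at $x$. Let $X'$ be the state under any control $a'$, started at $x'$. Denote the costs by $J$ and $J'$. Convexity, (5.2) and Itô's formula for $Y\cdot(X'-X)$ give

$$J'-J\ge u(t,x)\cdot(x'-x)+c\,E\int_t^T|a'_s-a^*(s,X_s)|^2ds.$$

So $a^*$ is the unique optimal control, and $u(t,x)$ is a subgradient of $V(t,\cdot)$ at $x$. Hence $V(t,\cdot)$ is convex, and $DV=u$ because $u$ is continuous.

(3) By the Markov property,

$$V(t,x)=E\Big[\int_t^{t+\delta}L(X_s,a^*(s,X_s))\,ds+V(t+\delta,X_{t+\delta})\Big].$$

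Applying Itô's formula to the smooth function $V(t+\delta,\cdot)$ shows that $V$ is locally Lipschitz in $t$, with right derivative

$$\partial_tV=-\tfrac12\Sigma\Sigma^{\rm tr}:Du-\beta\cdot u-L(x,a^*).$$

The right-hand side is smooth, and therefore so is $V$. Finally, the expression in braces in (5.1) is convex in $a$, because $D^2V\ge0$. Its first-order conditions at $a^*$ are (5.2) with $y=DV$ and $z=D^2V\,\Sigma$. Hence $a^*$ attains the infimum, and (5.1) follows. □
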